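\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{situation}[theorem]{Situation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Free and separable rational connectedness]{Freely rationally connected varieties need not be separably rationally connected}
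\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every characteristic $p>0$ we construct smooth projective varieties on which two general points are joined by a free rational curve, but which contain no very free rational curve. This shows that Shen's free rational connectedness is strictly weaker than separable rational connectedness. The examples have dimension $O(\log p)$, and for $p\leq 19$ they have the least possible dimension, three.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $W$ be a smooth variety over an algebraically closed field $k$. A rational curve $f:\PP^1\to W$ is \emph{free} if $f^*T_W$ is globally generated, and \emph{very free} if $f^*T_W$ is ample. A family of rational curves $F:\PP^1\times U\to W$, parametrized by a variety $U$, has a two-point evaluation map
\begin{equation}\label{eq:ev}
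U\longrightarrow W\times W,\qquad u\longmapsto (F(0,u),F(\infty,u)).
\end{equation}
The variety $W$ is \emph{rationally connected} if \eqref{eq:ev} is dominant for some family. It is \emph{separably rationally connected} if \eqref{eq:ev} can be chosen dominant and separable, or equivalently if $W$ contains a very free curve \cite[IV.3.7]{Kol96}. Following Shen \cite{She10}, it is \emph{freely rationally connected} if \eqref{eq:ev} is dominant for some family of free curves. Thus
\[
\text{separably rationally connected}\implies\text{freely rationally connected}\implies\text{rationally connected}.
\]
The three notions agree in characteristic zero. In characteristic $p$, examples of Koll\'ar show that the second implication cannot be reversed \cite[V.5]{Kol96}. Whether the first can be reversed for smooth projective varieties has, to our knowledge, been open since the intermediate notion was introduced. We show that it cannot.

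\begin{theorem}\label{thm:intro}
Let $k$ be algebraically closed of characteristic $p>0$. Suppose that $p\leq 19$ and $n\geq 3$, or that $p$ is arbitrary and $n\geq 4\lceil\log_2p\rceil+3$. Then there is a smooth projective variety of dimension $n$ over $k$ that is freely rationally connected but not separably rationally connected.
\end{theorem}

We deduce this from Theorem \ref{thm:main}, which gives explicit equations. For instance, in characteristic $19$ one may take a resolution of the hypersurface
\[
y^{19}=x_0^2x_1+x_1^3x_2+x_2^4x_3+x_3^4x_0+c\,x_0x_1x_2x_3
\]
in $\PP(7,5,4,3,1)$, for general $c\in k$. On the varieties of Theorem \ref{thm:main} the failure is as large as it can be: \emph{every} free curve has $f^*T_W\simeq\OO(a)\oplus\OO^{n-1}$ for some $a>0$.

\subsection{Discussion of Theorem \ref{thm:intro}}
Earlier results show that the two notions are close. Shen proved that a freely rationally connected variety dominates a separably rationally connected one by a purely inseparable map \cite{She10}. From this he obtained simple connectedness, and a version of the theorem of de Jong and Starr \cite{dJS03} that holds after a Frobenius twist. Tian proved that a smooth Fano complete intersection with a free curve has a very free curve \cite{Tia15}. We refer to \cite{Gou16} for more on these connectedness properties.

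The point at issue is what deformation theory can see. At a free curve $f$ the obstruction group $H^1(f^*T_W)$ vanishes, so the space of morphisms is smooth. The differential of its two-point evaluation map is the restriction
\[
H^0(\PP^1,f^*T_W)\longrightarrow T_{f(0)}W\oplus T_{f(\infty)}W.
\]
For the varieties of Theorem \ref{thm:main} this differential has rank $n+1$ at every free curve, although the evaluation map dominates a variety of dimension $2n$.

Our varieties are purely inseparable covers $y^p=s$ of a variety $Y$, where $s$ is a section of the $p$-th power of a line bundle $L$. Koll\'ar discovered that sections of $\omega_Y\otimes L^p$ give $(n-1)$-forms on such a cover, and that these exclude free curves when $\omega_Y\otimes L^p$ is ample \cite{Kol95}. Totaro observed that the borderline case, in which $\omega_Y\otimes L^p$ is trivial, still yields a form and hence an obstruction to stable rationality \cite{Tot16}. This was developed in \cite{CTP16}, and for weighted hypersurfaces in \cite{Oka19}. We use the same forms to exclude very free curves.

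The new observation is that the borderline covers contain many free curves. The tangent bundle of the cover is an extension of the kernel $\cK$ of $ds:T_Y\to L^p$ by $L$. We prove that $\cK$ is trivial on a family of rational curves joining general points of $Y$, by specializing $s$ to the product of the coordinates. These curves lift to the cover after composition with Frobenius, and a trivial bundle stays trivial under this operation. To obtain small dimensions we take $Y$ in a weighted projective space, and we control the form at the boundary by means of the Newton polytope of $s$.

\subsection{Inseparable covers of projective space}
For covers of ordinary projective space, the degree determines which of the three properties hold.

\begin{theorem}\label{thm:trichotomy}
Let $p$ be odd, let $q=p^e$ with $e\geq1$, let $n\geq 3$, and let $d$ be a positive multiple of $q$. For a general form $s$ of degree $d$ on $\PP^n$, the cover $y^q=s$ has a projective resolution $W$. The variety $W$ is unirational, and the following hold.
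\begin{enumerate}
\item If $d\leq n$, then $W$ is separably rationally connected.
\item If $d=n+1$, then $W$ is freely but not separably rationally connected.
\item If $d\geq n+2$, then $W$ contains no free rational curve.
\end{enumerate}
\end{theorem}

Part (3) is Koll\'ar's argument, and we include it for comparison. Part (2) also shows that the number of foliation quotients in Shen's construction is unbounded (Remark \ref{rmk:tower}).

\subsection{Contents of the paper}
Section \ref{sec:framework} describes the tangent bundle and the differential forms of an inseparable cover of an arbitrary smooth variety. In Section \ref{sec:free} we construct the free curves and prove Theorem \ref{thm:trichotomy}. In Section \ref{sec:simplex} we study covers whose Newton polytope is a simplex and prove Theorem \ref{thm:intro}. The resolutions of singularities that we need are constructed in Appendix \ref{app:res}.

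\subsection{The bound on the dimension}
There are no examples of dimension less than three. This is clear for curves. A smooth projective surface with a free curve has no pluricanonical forms, so it is birationally ruled, and if it is also rationally connected then it is rational. Hence Theorem \ref{thm:intro} is optimal for $p\leq 19$. We do not know whether threefold examples exist for $p\geq 23$.

\subsection{Conventions and notation}
From now on $k$ is algebraically closed of characteristic $p>0$. Varieties are integral and quasi-projective, rational curves are nonconstant morphisms from $\PP^1$, and differentials are taken over $k$. A \emph{general} point is one in a suitable dense open subset. We write $\dlog w=dw/w$.

\section{A framework for inseparable covers}\label{sec:framework}

\subsection{Background on free curves}
If $f$ is a free curve on a smooth variety $W$, then
\[
f^*T_W\simeq A_f\oplus\OO^{t(f)},
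\]
where $A_f$ is the largest ample subbundle and $t(f)=h^0(f^*\Omega_W)$. We have $A_f\neq0$, since $f$ is the composite of a power of Frobenius and a morphism with nonzero differential. The following facts are standard; the third underlies the construction in \cite{She10}.

\begin{lemma}\label{lem:free}
Let $W$ be a smooth variety and let $f$ be a free curve on $W$.
\begin{enumerate}
\item The free curves $f'$ with $t(f')\leq t(f)$ cover a dense open subset of $W$.
\item If $H^0(W,\Omega^j_W)\neq0$, then $t(f)\geq j$.
\item Suppose that for general $w\in W$, the fibers at $w$ of the bundles $A_{f'}$ span $T_wW$, where $f'$ ranges over the free curves through $w$. Then $W$ contains a very free curve.
\end{enumerate}
\end{lemma}

\begin{proof}
By semicontinuity the curves in (1) form an open subscheme $U$ of $\operatorname{Hom}(\PP^1,W)$. The evaluation map $\PP^1\times U\to W$ is smooth \cite[II.3.5]{Kol96}, which proves (1).

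For (2), use (1) to choose a free curve $f'$ with $t(f')\leq t(f)$ that meets the locus where a given $j$-form is nonzero. Then $\bigwedge^jf'^*\Omega_W$ has a nonzero section, so $t(f')\geq j$.

For (3), choose $f$ with $t(f)$ minimal. By (1) we may assume that it passes through a general point $w$. If $t(f)>0$, there is a free curve $f'$ through $w$ such that the fiber of $A_{f'}$ at $w$ is not contained in that of $A_f$. Glue the two curves at $w$ to get a morphism $F:D\to W$ from a nodal curve. The space $H^0(D,F^*\Omega_W)$ is the annihilator of the sum of these two fibers, so its dimension is less than $t(f)$. Moreover $H^1(D,F^*T_W(-b))=0$ for a smooth point $b\in D$. Hence $F$ deforms to a free curve \cite[II.7.6]{Kol96}. By semicontinuity a general such deformation contradicts the minimality of $t(f)$.
\end{proof}

\subsection{The tangent bundle of a cover}
Let $q=p^e$ with $e\geq1$, let $L$ be a line bundle on a smooth variety $Y$, and let $s\in H^0(Y,L^q)$. If $\ell$ is a local generator of $L$ and $s=\sigma\ell^q$, then $d\sigma\otimes\ell^q$ does not depend on $\ell$. We obtain a homomorphism $ds:T_Y\to L^q$, whose zeros are the \emph{critical points} of $s$.

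\begin{situation}\label{sit:cover}
We are given $Y$, $L$ and $s$ as above, with $\dim Y=n\geq3$ and $ds\neq0$. Let $X$ be the hypersurface $y^q=s$ in the total space of $L$, with projection $\pi:X\to Y$. Let $Y^\circ$ be the complement of the critical locus, and set
\[
X^\circ=\pi^{-1}(Y^\circ),\qquad \cK=\ker\big(ds:T_{Y^\circ}\to L^q|_{Y^\circ}\big).
\]
\end{situation}

In this situation $\sigma$ is not a $p$-th power in $k(Y)$. So $X$ is a variety with function field $K=k(Y)(\sigma^{1/q})$, and $\pi$ is a finite homeomorphism.

\begin{lemma}\label{lem:tangent}
The variety $X^\circ$ is smooth, and on it there is an exact sequence of vector bundles
\begin{equation}\label{eq:tangent}
0\to\pi^*L\to T_{X^\circ}\to\pi^*\cK\to0.
\end{equation}
\end{lemma}

\begin{proof}
The local equation $y^q-\sigma$ has differential $-d\sigma$. So $X^\circ$ is smooth, and a tangent vector to the total space of $L$ at a point of $X^\circ$ is tangent to $X^\circ$ exactly when its image in $T_Y$ lies in $\cK$.
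\end{proof}

\subsection{Differential forms}
We recall Koll\'ar's forms in a birational formulation.

\begin{construction}\label{con:eta}
In Situation \ref{sit:cover}, let $\nu$ be a nonzero rational section of $\omega_Y\otimes L^q$. Choose a local generator $\ell$ of $L$, and write $s=\sigma\ell^q$ and $\nu=\nu_\ell\otimes\ell^q$. Choose a rational $(n-1)$-form $\beta$ on $Y$ with
\[
d\sigma\wedge\beta=\nu_\ell,
\]
and set $\eta_\nu=\pi^*\beta\in\Omega_K^{n-1}$. The form $\beta$ is unique and nonzero modulo multiples of $d\sigma$, and $d\sigma$ spans the kernel of $\Omega_{k(Y)}\otimes K\to\Omega_K$. Hence $\eta_\nu$ is well defined and nonzero. It does not depend on $\ell$, because changing $\ell$ multiplies $d\sigma$ and $\nu_\ell$ by the same function. For $\varphi\in k(Y)^\times$ we have $\eta_{\varphi\nu}=\varphi\eta_\nu$.
\end{construction}

By a \emph{divisorial ring} of $K$ we mean the local ring $R$ at a prime divisor of a smooth variety with function field $K$. We call an element of $\Omega^j_K$ \emph{unramified} if it lies in $\Omega^j_R$ for every divisorial ring. An unramified form is regular on every smooth variety with function field $K$, since regularity can be checked in codimension one.

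We will use the following observation. If $\varphi$ lies in the maximal ideal of $R$ and $w_1,\dots,w_j\in K^\times$, then
\begin{equation}\label{eq:log}
\varphi\,\dlog w_1\wedge\dots\wedge\dlog w_j\in\Omega^j_R.
\end{equation}
Indeed, if $\tau$ is a uniformizer, each $\dlog w_i$ is the sum of a regular form and an integer multiple of $\dlog\tau$. So the wedge product has at most a simple pole.

At a closed critical point $\zeta$, the second derivatives of $\sigma$ define a symmetric bilinear form on $T_\zeta Y$, the \emph{Hessian}. Its rank does not depend on $\ell$.

\begin{lemma}\label{lem:local}
In Situation \ref{sit:cover}, let $R$ be a divisorial ring of $K$ that dominates $\OO_{Y,\zeta}$ for some point $\zeta$ of the scheme $Y$, and suppose $\nu$ is regular at $\zeta$. Assume that either $\zeta$ is not critical, or $\zeta$ is a closed critical point at which the Hessian has rank at least $2$. Then $\eta_\nu\in\Omega^{n-1}_R$.
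\end{lemma}

\begin{proof}
Take $\ell$ to be a generator at $\zeta$. In the first case $\beta$ can be chosen regular at $\zeta$, and we are done.

In the second case the Hessian is nondegenerate on some plane in $T_\zeta Y$. (This holds in every characteristic, because a symmetric bilinear form is an orthogonal sum of its radical and of nondegenerate forms of dimension one or two.) So we can choose parameters $t_1,\dots,t_n$ at $\zeta$ such that the matrix $(\partial_i\partial_j\sigma)_{1\leq i,j\leq2}$ is invertible at $\zeta$. The functions $w_1=\partial_1\sigma$ and $w_2=\partial_2\sigma$ are nonzero. After exchanging $t_1$ and $t_2$ if necessary, we have $w_2/w_1\in R$. Invertibility of the matrix gives $\alpha_1,\alpha_2\in\OO_{Y,\zeta}$ with
\[
dt_2\equiv\alpha_1\,dw_1+\alpha_2\,dw_2\pmod{dt_3,\dots,dt_n}.
\]
Write $\nu_\ell=\gamma\,dt_1\wedge\dots\wedge dt_n$ with $\gamma\in\OO_{Y,\zeta}$. We may take $\beta=(\gamma/w_1)\,dt_2\wedge\dots\wedge dt_n$. Since $n\geq3$, this gives
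\[
\eta_\nu=\gamma\,t_3\Big(\alpha_1\dlog w_1+\alpha_2\frac{w_2}{w_1}\dlog w_2\Big)\wedge\dlog t_3\wedge dt_4\wedge\dots\wedge dt_n .
\]
As $t_3$ lies in the maximal ideal of $R$, we conclude by \eqref{eq:log}.
\end{proof}

\section{Free curves on covers of weighted projective spaces}\label{sec:free}

\subsection{Example of Situation \ref{sit:cover}}

\begin{example}\label{ex:weighted}
Let $n\geq3$, and let $a_0,\dots,a_n$ be positive integers, any $n$ of which have greatest common divisor $1$. Let $\Gm$ act on $\Aff^{n+1}$ with these weights. Let $C\subset\Aff^{n+1}$ be the open set of points whose nonzero coordinates have weights with greatest common divisor $1$. Its complement has codimension at least two. Locally on $C$ there is an invertible Laurent monomial of degree one, so $C$ is a $\Gm$-torsor over a smooth open subset $Y$ of $\PP(a_0,\dots,a_n)$. On $Y$ we have a line bundle $\OO(1)$ and the Euler sequence
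\begin{equation}\label{eq:euler}
0\to\OO\xrightarrow{(a_ix_i)}\bigoplus_{i=0}^n\OO(a_i)\to T_Y\to0 .
\end{equation}

Let $d$ be a positive multiple of $q$, let $L=\OO(d/q)$, and let $s$ be a weighted homogeneous polynomial of degree $d$ that is not a $p$-th power. These data are in Situation \ref{sit:cover}. The composite of $\bigoplus\OO(a_i)\to T_Y$ with $ds$ is given by the partial derivatives $\partial_is$. Let $\widetilde\cK$ be its kernel on $Y^\circ$. Then we have exact sequences of vector bundles on $Y^\circ$
\begin{equation}\label{eq:syzygy}
0\to\widetilde\cK\to\bigoplus_{i=0}^n\OO(a_i)\xrightarrow{(\partial_is)}\OO(d)\to0,
\qquad
0\to\OO\to\widetilde\cK\to\cK\to0 .
\end{equation}

Let $s^\flat$ be obtained from $s$ by taking $q$-th roots of the coefficients. The formula
\[
\rho(x_0,\dots,x_n)=(x_0^q,\dots,x_n^q,s^\flat(x))
\]
defines a finite bijective morphism $\rho:Y\to X$. In particular $X$ is unirational.
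\end{example}

\subsection{The anticanonical degree}
We keep the notation of Example \ref{ex:weighted}. Let
\[
G=\bigoplus_{i=0}^nH^0(\PP^1,\OO(a_i)),
\]
regarded as an affine space. If the entries of $g=(g_0,\dots,g_n)\in G$ are pairwise coprime, then $g$ defines a rational curve on $Y$ with $g^*\OO(1)=\OO(1)$. For $h\in G$, let $h^{(q)}\in G$ be obtained by raising all coefficients to the $q$-th power. If $h$ has pairwise coprime entries, then
\begin{equation}\label{eq:lift}
\pi\circ\rho\circ h=h^{(q)}\circ\Phi,\qquad\text{where }\Phi[\xi_0:\xi_1]=[\xi_0^q:\xi_1^q].
\end{equation}

Now suppose $d=\sum a_i$. For $g\in G$ we consider the linear map
\[
\Psi_{s,g}:\bigoplus_{i=0}^nH^0(\PP^1,\OO(a_i-1))\to H^0(\PP^1,\OO(d-1)),\qquad(\varphi_i)\mapsto\sum_i\varphi_i\cdot(\partial_is)(g).
\]
Its source and target both have dimension $d$, and it depends linearly on $s$.

\begin{lemma}\label{lem:monomial}
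If $s=x_0x_1\cdots x_n$ and $g$ has pairwise coprime entries, then $\Psi_{s,g}$ is bijective.
\end{lemma}

\begin{proof}
If $\sum_i\varphi_i\prod_{j\neq i}g_j=0$, then $g_i$ divides $\varphi_i$ for every $i$. Comparing degrees gives $\varphi_i=0$.
\end{proof}

\begin{proposition}\label{prop:frc}
In Example \ref{ex:weighted}, suppose that $d=\sum a_i$ and that $\Psi_{s,g}$ is bijective for some $g\in G$. Let $Z\subset X^\circ$ be closed of codimension at least two. Then for general $h\in G$ the curve $f=\rho\circ h$ lies in $X^\circ\setminus Z$ and satisfies
\[
f^*T_{X^\circ}\simeq\OO(d)\oplus\OO^{n-1}.
\]
These curves make $X^\circ\setminus Z$ freely rationally connected.
\end{proposition}

\begin{proof}
The morphism $G\to G$ given by $h\mapsto h^{(q)}$ is surjective. So for general $h$, the tuple $g=h^{(q)}$ has pairwise coprime entries and $\Psi_{s,g}$ is bijective.

Surjectivity of $\Psi_{s,g}$ shows that the forms $(\partial_is)(g)$ have no common zero, so $g$ maps to $Y^\circ$. By \eqref{eq:syzygy} the bundle $g^*\widetilde\cK$ has degree $\sum a_i-d=0$, and
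\[
H^0\big(\PP^1,(g^*\widetilde\cK)(-1)\big)=\ker\Psi_{s,g}=0 .
\]
Hence $g^*\widetilde\cK$ is trivial. Its quotient $g^*\cK$ is globally generated of degree zero, so it is trivial too. By \eqref{eq:lift} the curve $f$ lies in $X^\circ$, and \eqref{eq:tangent} pulls back to
\[
0\to\OO(d)\to f^*T_{X^\circ}\to\OO^{n-1}\to0 .
\]
This sequence splits because $H^1(\PP^1,\OO(d))=0$.

Evaluation at a nonzero vector of $k^2$ is a linear surjection $G\to\Aff^{n+1}$, and $\rho^{-1}(Z)$ has codimension at least two in $Y$. So the pairs $(b,h)\in\PP^1\times G$ with $h(b)\in\rho^{-1}(Z)$ form a set of codimension at least two. This set cannot dominate $G$, so $f$ misses $Z$ for general $h$.

Finally, since every $a_i$ is positive, evaluation at $(1,0)$ and $(0,1)$ is a linear surjection $G\to\Aff^{n+1}\times\Aff^{n+1}$. As $\rho$ is surjective, the two-point evaluation map of the curves $f$ is dominant.
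\end{proof}

\begin{remark}
The proposition applies to $s=x_0\cdots x_n$ itself. For that polynomial $X$ is rational, so its smooth projective models do contain very free curves. To obtain counterexamples we must also arrange that the form $\eta_\nu$ is unramified.
\end{remark}

\subsection{Proof of Theorem \ref{thm:trichotomy}}
Here $a_i=1$ for all $i$ and $Y=\PP^n$. Since $p$ is odd we have $d\geq3$.

\begin{claim}[Step 1]\label{cl:general}
For general $s$ there is a projective resolution $W\to X$ that is an isomorphism over $X^\circ$, and $\eta_\nu$ is unramified for every nonzero $\nu\in H^0(\PP^n,\omega_{\PP^n}\otimes L^q)=H^0(\PP^n,\OO(d-n-1))$.
\end{claim}

\begin{proof}
Forms of degree $d$ realize every $2$-jet at a given point. As $p$ is odd, the forms having a critical point there with degenerate Hessian make up a set of codimension $n+1$. So a general $s$ has only nondegenerate critical points, and these are isolated. The resolution exists by Proposition \ref{prop:isolated}. Since $\PP^n$ is proper, every divisorial ring dominates one of its local rings, and Lemma \ref{lem:local} applies.
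\end{proof}

We saw in Example \ref{ex:weighted} that $W$ is unirational.

\begin{claim}[Step 2]
Parts (2) and (3) of the theorem hold.
\end{claim}

\begin{proof}
Let $d=n+1$ and fix $g\in G$ with pairwise coprime entries. By Lemma \ref{lem:monomial} the map $\Psi_{s,g}$ is bijective for general $s$. So $W$ is freely rationally connected by Proposition \ref{prop:frc}. It carries a nonzero $(n-1)$-form by Step 1, so it has no very free curve by Lemma \ref{lem:free}(2).

Let $d\geq n+2$, and fix a nonzero $\nu$ as in Step 1. If $W$ has a free curve, then by Lemma \ref{lem:free}(1) it has a free curve $f$ meeting the locus in $X^\circ$ where $\nu$ and $\eta_\nu$ are nonzero. The bundle $f^*\Omega_W^{n-1}$ is a sum of line bundles of nonpositive degree. So any rational multiple of a nonzero global section that is again a global section is a constant multiple. Applying this to $\eta_{\nu'}=(\nu'/\nu)\eta_\nu$, we see that $\nu'/\nu$ is constant along $f$ for every $\nu'\in H^0(\OO(d-n-1))$. Then the image of $f$ in $\PP^n$ is a point. This is impossible, because $f$ meets $X^\circ$ and $\pi$ is finite.
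\end{proof}

\begin{claim}[Step 3]
Part (1) of the theorem holds.
\end{claim}

\begin{proof}
For a line $\Lambda\subset\PP^n$, consider the linear map
\[
E_\Lambda:k^{n+1}\to H^0(\Lambda,\OO(d-1)),\qquad(c_i)\mapsto\sum c_i\,\partial_is|_\Lambda .
\]
Suppose that it is surjective. Then $\Lambda\subset Y^\circ$, and \eqref{eq:syzygy} gives $H^1(\Lambda,\widetilde\cK(-1))=0$. So $\cK|_\Lambda$ is globally generated. Parametrize $\Lambda$ by $h^{(q)}$ and let $f=\rho\circ h$. By \eqref{eq:tangent} and \eqref{eq:lift} the curve $f$ is free. An ample bundle has no nonzero map to the trivial bundle $f^*T_{X^\circ}/A_f$. Therefore $A_f$ contains $f^*\pi^*L$, and its image in $f^*\pi^*\cK$ contains the image of $\ker E_\Lambda\otimes\OO(q)$.

By Lemma \ref{lem:free}(3) it now suffices to prove the following for general $s$ and general $\zeta\in\PP^n$: there are lines $\Lambda_1,\dots,\Lambda_{n-1}$ through $\zeta$ such that every $E_{\Lambda_j}$ is surjective, and the spaces $\ker E_{\Lambda_j}$ together with $\zeta$ span a subspace of $k^{n+1}$ of dimension at least $n$. Indeed, these kernels then span the fiber $\cK_\zeta$, which has dimension $n-1$.

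The condition is open on the irreducible variety of tuples $(s,\zeta,\Lambda_1,\dots,\Lambda_{n-1})$, so one example is enough. Let $e_0,\dots,e_n$ be the standard basis, let $\zeta=[e_0]$, let $\Lambda_j$ be spanned by $e_0$ and $e_j$, and let
\[
s=x_0^{d-1}x_n+\sum_{j=1}^{n-1}\Big(x_0^{d-2}x_j^2+\sum_{r=3}^{d-1}x_0^{d-1-r}x_j^r\,x_{[j+r-1]}\Big),
\]
where $[i]\in\{1,\dots,n-1\}$ is congruent to $i$ modulo $n-1$. Since $d\leq n$, the indices $[j],[j+1],\dots,[j+d-2]$ are distinct. On $\Lambda_j$ we find
\[
\partial_ns=x_0^{d-1},\quad\partial_js=2x_0^{d-2}x_j,\quad\partial_0s=-2x_0^{d-3}x_j^2,\quad\partial_{[j+r-1]}s=x_0^{d-1-r}x_j^r\quad(3\leq r\leq d-1),
\]
and $\partial_{[j+1]}s=0$. So $E_{\Lambda_j}$ is surjective and its kernel contains $e_{[j+1]}$. These vectors and $e_0$ span a space of dimension $n$.
\end{proof}

\begin{remark}\label{rmk:tower}
Shen reaches a separably rationally connected variety by repeatedly taking the quotient by the foliation that the bundles $A_f$ span \cite{She10}. In Theorem \ref{thm:trichotomy}(2) this takes exactly $e$ steps.

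To see this, set $K_i=k(\PP^n)(\sigma^{1/p^i})$. For $1\leq i\leq e$, Claim \ref{cl:general} gives an unramified $(n-1)$-form $\eta$ on $K_i$. It is the pullback of a volume form on $\cK$, so the derivations whose contraction with $\eta$ vanishes are the multiples of $\partial/\partial y$. Let $f$ be a free curve on a smooth model of $K_i$. Contraction with $\eta$ maps the ample bundle $A_f$ to $f^*\Omega^{n-2}$, whose summands have nonpositive degree, so it kills $A_f$. The foliation is therefore spanned by $\partial/\partial y$, and its field of constants is $K_{i-1}$. By Lemma \ref{lem:free}(2), no very free curve appears before we arrive at $K_0=k(\PP^n)$.
\end{remark}

\section{Counterexamples via Newton simplices}\label{sec:simplex}

\subsection{Some simplices}
In this section $q=p$. We write $\one=(1,\dots,1)\in\ZZ^{n+1}$.

\begin{situation}\label{sit:simplex}
We are given weights $a_0,\dots,a_n$ as in Example \ref{ex:weighted} whose sum $d$ is divisible by $p$, and monomials $x^{m_0},\dots,x^{m_n}$ of weighted degree $d$. The exponents $m_i\in\ZZ_{\geq0}^{n+1}$ satisfy the following conditions.
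\begin{itemize}
\item They are linearly independent over $\QQ$, and $\one=\sum\lambda_im_i$ with every $\lambda_i>0$.
\item Any $n$ of them are linearly independent modulo $p$.
\end{itemize}
For $c\in k$ we set $s_c=x^{m_0}+\dots+x^{m_n}+c\,x_0x_1\cdots x_n$.
\end{situation}

Taking weighted degrees shows that $\sum\lambda_i=1$. So $\one$ is an interior point of the $n$-simplex with vertices $m_i$.

\begin{lemma}\label{lem:loop}
Let $a_i$, for $i\in\ZZ/(n+1)$, be weights as in Example \ref{ex:weighted} whose sum $d$ is divisible by $p$. Suppose there are integers $b_i\geq2$ with $b_ia_i+a_{i+1}=d$ for all $i$. Then the monomials $x^{m_i}=x_i^{b_i}x_{i+1}$ are in Situation \ref{sit:simplex}.
\end{lemma}

\begin{proof}
The matrix of exponents has determinant $\prod b_i+(-1)^n\neq0$. The equation $\one=\sum\lambda_im_i$ says that $\lambda_i=(1-\lambda_{i-1})/b_i$ for all $i$. The right-hand side defines a contraction of the cube $[0,1/2]^{n+1}$ whose values have positive coordinates, and its fixed point is the required solution. Finally, a relation $\sum\kappa_im_i=0$ modulo $p$ says that $\kappa_{i-1}=-b_i\kappa_i$ for all $i$. So if one coefficient vanishes, they all do.
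\end{proof}

\begin{example}\label{ex:small}
For every $p\leq19$ there is an instance of Situation \ref{sit:simplex} with $n=3$. For $p\neq3$ we apply Lemma \ref{lem:loop} to the following data. The weights occur in Reid's list of weighted K3 hypersurfaces (see \cite{IF00}).
\[
\begin{array}{c|c|c|c}
p&(a_0,a_1,a_2,a_3)&d&(b_0,b_1,b_2,b_3)\\ \hline
2&(1,1,1,1)&4&(3,3,3,3)\\
5&(2,1,1,1)&5&(2,4,4,3)\\
7&(3,1,2,1)&7&(2,5,3,4)\\
11&(5,1,3,2)&11&(2,8,3,3)\\
13&(5,3,4,1)&13&(2,3,3,8)\\
17&(7,3,2,5)&17&(2,5,6,2)\\
19&(7,5,4,3)&19&(2,3,4,4)
\end{array}
\]
For $p=3$ we take the weights $(1,1,1,3)$ and the exponents
\[
m_0=(5,1,0,0),\quad m_1=(0,5,1,0),\quad m_2=(1,0,2,1),\quad m_3=(0,0,0,2).
\]
Their determinant is $102$, we have $17\cdot\one=2m_0+3m_1+7m_2+5m_3$, and in any relation modulo $3$ all four coefficients are equal.
\end{example}

\begin{example}\label{ex:large}
For every $p\geq23$ there is an instance of Situation \ref{sit:simplex} with $n\leq4\lceil\log_2p\rceil+3$. Set $N=\lceil\log_2p\rceil+1$. Choose an integer $u$ with $p\leq u<2p$ such that $d=2^Nu+1$ is divisible by $p$. We have $0\leq u+1-2N<2^N$.

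Consider the list consisting of $u,2u,\dots,2^{N-1}u$ and the powers of two in the binary expansion of $u+1-2N$. It has at most $2N$ entries, each entry is a proper divisor of $d-1$, and the sum of the entries is
\[
(2^N-1)u+(u+1-2N)=d-2N .
\]
Add $2N$ further entries equal to $1$. Arrange all the entries in a cycle $a_0,\dots,a_n$ so that each original entry is followed by one of the added ones. Then $\sum a_i=d$ and $3\leq n\leq4N-1$. At least two weights equal $1$, so any $n$ of them have greatest common divisor $1$. Lemma \ref{lem:loop} applies, with $b_i=(d-1)/a_i$ at the original entries and $b_i=d-a_{i+1}$ at the added ones.
\end{example}

\subsection{Critical points on the torus}\label{sec:torus}
Suppose we are in Situation \ref{sit:simplex}. Let $T\subset Y$ be the torus on which all coordinates are nonzero. Its character lattice is
\[
M=\{m\in\ZZ^{n+1}:x^m\text{ has weighted degree }0\},
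\]
and we write $z^m$ for the character attached to $m\in M$. Choose a basis of $M$, with characters $z_1,\dots,z_n$, and set $\theta_j=z_j\,\partial/\partial z_j$.

Choose a Laurent monomial $\ell=x^\epsilon$ of degree $d/p$, which generates $L$ on $T$. Then $s_c=\sigma_c\ell^p$, where
\[
\sigma_c=\sum_{i=0}^nz^{\mu_i}+cz^\mu,\qquad\mu_i=m_i-p\epsilon,\qquad\mu=\one-p\epsilon .
\]
The $\mu_i$ are the vertices of an $n$-simplex in $M\otimes\mathbb R$ with $\mu$ in its interior. Any $n$ of them are linearly independent in $M/pM$, and hence over every field of characteristic $p$. In particular $d\sigma_c\neq0$, so $s_c$ defines a cover as in Example \ref{ex:weighted}.

\begin{lemma}\label{lem:valuation}
Let $F$ be an extension of $k$ with a discrete valuation $v$ that is trivial on $k$. Let $c\in F$ satisfy $v(c)\geq0$, and let $z\in T(F)$ be a point such that the linear function $m\mapsto v(z^m)$ is nonzero on $M$. Then for some $j$ we have
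\[
v\big((\theta_j\sigma_c)(z)\big)<v(z^\mu).
\]
In particular $(\theta_j\sigma_c)(z)\neq0$.
\end{lemma}

\begin{proof}
Let $\delta$ be the minimum of the numbers $v(z^{\mu_i})$, and let $I$ be the set of indices at which it is attained. A nonzero linear function is not constant on a full-dimensional simplex. So $I$ has at most $n$ elements, and $v(z^\mu)>\delta$.

Fix $i_0\in I$. The vector $z^{-\mu_{i_0}}\big((\theta_j\sigma_c)(z)\big)_j$ has entries in the valuation ring. Its reduction is $\sum_{i\in I}\kappa_i\mu_i$, where $\kappa_i\neq0$ is the residue of $z^{\mu_i-\mu_{i_0}}$. This is nonzero by linear independence. So $v((\theta_j\sigma_c)(z))=\delta$ for some $j$.
\end{proof}

\begin{lemma}\label{lem:hessian}
For every $c\in k$, the function $\sigma_c$ has finitely many critical points on $T$. For all but finitely many $c$, its Hessian has rank at least $n-1$ at each of them.
\end{lemma}

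\begin{proof}
Let $\Gamma\subset T\times\Aff^1$ be the closed subscheme of pairs $(z,c)$ at which every $\theta_j\sigma_c$ vanishes. By Lemma \ref{lem:valuation}, a point of $\Gamma$ over a discretely valued field with $v(c)\geq0$ has $v(z^m)=0$ for all $m$, so it extends to the valuation ring. Thus $\Gamma\to\Aff^1$ is proper. It is also affine, hence finite.

In the frame $\theta_1,\dots,\theta_n$, the Hessian at a critical point of $\sigma_0$ is $\sum_{i=0}^nz^{\mu_i}\,\mu_i\otimes\mu_i$. The sum of $n$ of these terms is nondegenerate, and the remaining term has rank one. So the Hessian has rank at least $n-1$. The locus in $\Gamma$ where the rank is smaller is closed, and its image in $\Aff^1$ is a closed subset missing $0$. This image is therefore finite.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Suppose we are in Situation \ref{sit:simplex}, and that $n=3$ or $p$ is odd. For all but finitely many $c\in k$, the cover $X$ defined by $y^p=s_c$ is birational to a smooth projective variety $W$ with the following properties.
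\begin{enumerate}
\item The variety $W$ is freely rationally connected.
\item We have $H^0(W,\Omega_W^{n-1})\neq0$.
\item Every free curve $f$ on $W$ has $f^*T_W\simeq\OO(a)\oplus\OO^{n-1}$ for some $a>0$. In particular $W$ is not separably rationally connected.
\end{enumerate}
\end{theorem}

\subsubsection{Proof of Theorem \ref{thm:main}}
Fix $g\in G$ with pairwise coprime entries. The determinant of $\Psi_{s_c,g}$ is a polynomial in $c$, and by Lemma \ref{lem:monomial} the coefficient of $c^d$ is nonzero. We exclude its roots and the finitely many values excluded in Lemma \ref{lem:hessian}.

\begin{claim}[Step 1]
There is a smooth projective model $W$ of $X$ satisfying (1).
\end{claim}

\begin{proof}
By Proposition \ref{prop:frc} it suffices to find a smooth projective variety containing $X^\circ\setminus Z$ as a dense open subset, for some closed $Z$ of codimension at least two. When $p$ is odd this is Proposition \ref{prop:model}. When $n=3$ we may use the theorem of Cossart and Piltant \cite{CP}: a projective threefold over $k$ has a projective resolution that is an isomorphism over its smooth locus. We apply it to a projective closure of $X^\circ$.
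\end{proof}

\begin{claim}[Step 2]
Every smooth model $W$ of $X$ satisfies (2) and (3).
\end{claim}

\begin{proof}
Let $\nu=z^\mu\dlog z_1\wedge\dots\wedge\dlog z_n\otimes\ell^p$. We show that $\eta_\nu$ is unramified. Let $R$ be a divisorial ring of $K=k(X)$, with valuation $v$.

Suppose first that $v(z^m)=0$ for all $m\in M$. Then $R$ dominates a local ring of $T$, and $\nu$ is regular on $T$. By Lemma \ref{lem:hessian}, the critical locus in $T$ consists of closed points at which the Hessian has rank at least $n-1\geq2$. So $\eta_\nu\in\Omega_R^{n-1}$ by Lemma \ref{lem:local}.

Otherwise, Lemma \ref{lem:valuation} gives an index $j$ such that $z^\mu/\theta_j\sigma_c$ lies in the maximal ideal of $R$. Since $d\sigma_c=\sum_i(\theta_i\sigma_c)\dlog z_i$ on $T$, Construction \ref{con:eta} gives
\[
\eta_\nu=\pm\frac{z^\mu}{\theta_j\sigma_c}\bigwedge_{i\neq j}\dlog z_i .
\]
This lies in $\Omega_R^{n-1}$ by \eqref{eq:log}.

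We have proved (2). By Lemma \ref{lem:free}(2), every free curve has $t(f)\geq n-1$. Since $A_f\neq0$, this gives (3).
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:intro}}
Apply Theorem \ref{thm:main} to Example \ref{ex:small} if $p\leq19$, and to Example \ref{ex:large} if $p\geq23$. We obtain a variety $W$ of some dimension $n_0$ with $3\leq n_0\leq n$. Pairing free curves on $W$ with parametrized lines shows that $W\times\PP^{n-n_0}$ is freely rationally connected. This product carries a nonzero $(n_0-1)$-form, so it has no very free curve by Lemma \ref{lem:free}(2). \qed

\appendix

\section{Resolutions of the covers}\label{app:res}

We use the classical method of resolution by Newton polyhedra \cite{Kho77}. We check the required nondegeneracy in characteristic $p$.

\subsection{Toric modifications}\label{sec:toric}
Every fan has a smooth refinement, obtained by star subdivisions, that retains all of its smooth cones. The corresponding toric morphism is projective \cite[Thm~11.1.9]{CLS11}.

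Let $V$ be a smooth toric variety with torus $T'$. Let $P$ be a nonzero Laurent polynomial such that on each cone $\tau$ of the fan, one of the exponents of $P$ minimizes every linear function in $\tau$. Let $P_\tau$ be the sum of the terms whose exponents minimize the functions in the relative interior of $\tau$. We will use the following criterion.

\begin{lemma}\label{lem:newton}
If $P_\tau=0$ defines a smooth or empty hypersurface in $T'$, then the closure of $\{P=0\}\subset T'$ in $V$ is smooth at its points on the orbit $O_\tau$.
\end{lemma}

\begin{proof}
Divide $P$ by a monomial whose exponent is minimal on all of $\tau$. The result is regular on the affine chart of $\tau$ and does not vanish identically on any orbit of this chart, so it defines the closure. Its restriction to $O_\tau$ pulls back to a monomial multiple of $P_\tau$ under the split surjection of tori $T'\to O_\tau$. Hence this restriction has nonzero differential at each of its zeros.
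\end{proof}

\subsection{The isolated singularities}

\begin{proposition}\label{prop:isolated}
In Situation \ref{sit:cover}, let $p$ be odd and let $\zeta$ be an isolated critical point. Suppose that the Hessian at $\zeta$ is nondegenerate, or that $q=p$ and the Hessian has rank at least $n-1$. Then there is an ideal of $X$, cosupported at the point over $\zeta$, whose blowup is smooth over that point.
\end{proposition}

\begin{proof}
We first show that the completed local ring of $X$ at this point is that of the hypersurface
\begin{equation}\label{eq:brieskorn}
y^q=t_1^r+t_2^2+\dots+t_n^2
\end{equation}
at the origin, for some $r\geq2$ prime to $p$. In the nondegenerate case the formal Morse lemma gives $\sigma=\sigma(\zeta)+\sum t_i^2$, and we translate $y$. In the other case the formal splitting lemma gives $\sigma=\gamma(t_1)+t_2^2+\dots+t_n^2$. We have $\gamma'\neq0$ because $\zeta$ is isolated. Let $r$ be the least exponent prime to $p$ that occurs in $\gamma$. Then $\gamma=\delta^p+t_1^r\alpha$, where $\delta$ is a polynomial in $t_1$ and $\alpha$ is a unit. Replacing $y$ by $y-\delta$ and $t_1$ by $t_1\alpha^{1/r}$ gives \eqref{eq:brieskorn}.

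Take the star subdivision of the fan of $\Aff^{n+1}$ at the ray of weights for which \eqref{eq:brieskorn} is homogeneous, and refine it as in Section \ref{sec:toric}. The proper faces of the orthant are retained. We obtain a projective birational morphism $V\to\Aff^{n+1}$, with $V$ smooth, that is an isomorphism away from the origin. Since $\Aff^{n+1}$ is factorial, this is the blowup of an ideal cosupported at the origin.

Let $P$ be the difference of the two sides of \eqref{eq:brieskorn}. Each $P_\tau$ is either the monomial $y^q$, or contains a power of some $t_i$ with exponent prime to $p$. In the first case it has no zero on the torus, and in the second case $\partial P_\tau/\partial t_i$ has no zero on the torus. By Lemma \ref{lem:newton} the strict transform of \eqref{eq:brieskorn} is smooth.

This strict transform is the blowup of \eqref{eq:brieskorn} in an ideal of finite colength. Through the isomorphism of completed local rings we obtain an ideal of $X$. Its blowup is smooth over the given point, because blowups commute with flat base change and regularity can be checked on completions.
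\end{proof}

\subsection{The boundary}

\begin{proposition}\label{prop:model}
Suppose we are in Situation \ref{sit:simplex} with $p$ odd, and that $c$ satisfies the conclusion of Lemma \ref{lem:hessian}. Then there is a smooth projective variety containing $X^\circ\setminus Z$ as a dense open subset, for some closed $Z\subset X^\circ$ of codimension at least two.
\end{proposition}

\begin{proof}
The total space of $L$ over $Y$ is a toric variety. Its torus is $T'=T\times\Gm$, with coordinate $w=y/\ell$ on the last factor. Let $V_1$ be the union of its orbits of codimension at most one. This is the locus where at most one of $x_0,\dots,x_n,y$ vanishes.

We claim that $X\setminus V_1$ has codimension at least two in $X$. It suffices to show that no $x_j$ divides $s_c$. If $x_j$ did, then every $m_i$ would have $j$-th coordinate at least $1$. As $\one$ is a convex combination of the $m_i$ with positive coefficients, these coordinates would all equal $1$. The nonzero linear function given by $d$ times the $j$-th coordinate minus the weighted degree would then kill every $m_i$, contradicting their independence. This proves the claim, and we set $Z=X^\circ\setminus V_1$.

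In the notation of Section \ref{sec:torus}, the variety $X\cap T'$ is defined by $P=w^p-\sigma_c$. The Newton polytope of $P$ is a simplex with apex $(0,p)$, whose base is the Newton polytope of $\sigma_c$. The inner normal ray $\tau_0$ of the base is the ray of the divisor $y=0$. Choose a smooth projective fan that refines the normal fan of this simplex and contains the rays of $V_1$. Its toric variety $V$ contains $V_1$. Let $\overline X$ be the closure of $X\cap T'$ in $V$. Since $X$ is integral, $\overline X\cap V_1=X\cap V_1$.

Let $\tau$ be a cone other than $0$ and $\tau_0$. The corresponding face does not contain the base, so
\[
P_\tau=\varepsilon w^p-\sum_{i\in I}z^{\mu_i}
\]
with $\varepsilon\in\{0,1\}$ and $I$ a proper subset of $\{0,\dots,n\}$. If $I$ is empty, then $P_\tau=w^p$ has no zero on $T'$. Otherwise the derivatives $\theta_jP_\tau$ have no common zero on $T'$, because the $\mu_i$ with $i\in I$ are linearly independent modulo $p$. By Lemma \ref{lem:newton}, the singular locus of $\overline X$ is contained in $T'\cup O_{\tau_0}=T\times\Aff^1$.

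By Lemma \ref{lem:tangent}, the singular points therefore lie over the finitely many critical points of $\sigma_c$ on $T$. Proposition \ref{prop:isolated} resolves them by blowups that do not change $X^\circ\setminus Z$.
\end{proof}

\end{document}
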